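\documentclass[10pt]{amsart}
\theoremstyle{plain}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{tm}{Theorem}

\newcommand{\s}{{\mathfrak{s}}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\slm}{\overline{\operatorname{sl}}}
\newcommand{\rkh}{\widetilde{Kh}}

\title{Canonical generators without denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on closed braids with a bounded number of strands, all but
finitely many of Wu's transverse invariants \(\psi_N\) are determined by the
link type and the self-linking number. The proof uses a denominator-free form
of Rasmussen's formula for cobordism maps, which holds in \(\mathfrak{sl}_N\)
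homology for large \(N\) and fails in Khovanov homology.
\end{abstract}

\maketitle

\section{Introduction}

Rasmussen \cite{Ra} and Tanaka \cite{Ta} showed that Khovanov homology assigns
the same number to every knotted torus in \(\R^4\). Rasmussen deduced this from
a formula for the effect of a cobordism on Lee's generators \cite{Lee}. The
formula is valid once \(2\) has been inverted or, in the equivariant theory,
once the deformation parameter has been inverted. For closed surfaces nothing
is lost in this way. For surfaces with boundary one loses the torsion, and the
torsion matters: it contains the differences between slice disks found in
\cite{SS} and \cite{HS}. One would therefore like to know when the formula
holds without denominators.

This question is closely tied to a problem in contact topology. A closed braid
diagram \(D\) with \(b(D)\) strands and writhe \(w(D)\) represents a transverse
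link with self-linking number \(\slk(D)=w(D)-b(D)\). Plamenevskaya \cite{Pl}
found an invariant \(\psi_2(D)\) of this transverse link in Khovanov homology,
and Wu \cite{Wu1} defined an analogue \(\psi_N(D)\) in the \(\mathfrak{sl}_N\)
homology of \cite{KR} for every \(N\). A transverse invariant is called
{\it effective} if it distinguishes two transverse links with the same smooth
type and self-linking number. To our knowledge, it is not known whether any
\(\psi_N\) is effective. Lipshitz, Ng, and Sarkar \cite{LNS} showed that
\(\psi_2\) is unchanged by negative flypes, which are the usual source of such
pairs.

The connection is that \(\psi_N\) is the reduction of a canonical generator.
Let \(H_N(D)\) be the \(\mathfrak{sl}_N\) homology over \(\C[c]\) which assigns
\(\C[c,x]/(x^N-cx)\) to the unknot. It contains a class \([\s(D)]\) which
becomes a generator of Lee's type when \(c=1\) and becomes \(\psi_N(D)\) when
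\(c=0\). (For \(N=2\) and \(3\), lifts of this kind were studied in \cite{LNS}
and \cite{Co}.) Our main result says that when \(N\) is large compared with the
number of strands, this class knows nothing about the braid beyond its
classical invariants.

\begin{tm}
For every \(m\) there is an integer \(N(m)\) such that the following holds for
all \(N\geq N(m)\). Let \(D_1\) and \(D_2\) be closed braids with at most \(m\)
strands which represent the same oriented link \(L\), and suppose
\(\slk(D_2)=\slk(D_1)+2j\) with \(j\geq 0\). Then some isotopy from \(D_1\) to
\(D_2\) induces an isomorphism \(H_N(D_1)\to H_N(D_2)\) with
\[
[\s(D_1)]\longmapsto \lambda\, c^{j}\,[\s(D_2)],\qquad \lambda\in\C^*.
\]
In particular, if \(\slk(D_1)=\slk(D_2)\), this isotopy carries \(\psi_N(D_1)\)
to a nonzero scalar times \(\psi_N(D_2)\). Moreover, \(\psi_N(D_1)=0\) unless
\(\slk(D_1)\) is the maximal self-linking number of \(L\).
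\end{tm}

\noindent The number \(N(m)\) does not depend on the link or on the number of
crossings.

The proof has two steps. A degree estimate of Wu's shows that Rasmussen's
formula holds without denominators, for cobordisms of any genus, when \(N\) is
large compared with the number of negative crossings
(Proposition~\ref{Prop:Map}). To remove the dependence on the crossings, we
break the isotopy into the template moves of Birman and Menasco \cite{BM}. Each
such move is related by a cobordism to one with a bounded number of negative
crossings. A theorem of Dynnikov and Prasolov \cite{DP} lets us arrange that
the self-linking number never drops below its initial value, so we never have
to divide by \(c\).

The theorem falls short of settling the effectiveness problem. We have no
explicit value for \(N(m)\), and for a fixed \(N\), in particular for
Plamenevskaya's invariant, the question remains open. In fact the first step
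of the proof breaks down for \(N=2\). In section~\ref{Sec:Two} we exhibit
ribbon concordances, including a slice disk for a quasipositive knot, for
which the denominator-free formula is false in Khovanov homology and in Lee's
theory over \(\Z\).

\section{Cobordisms}

Links and surfaces are oriented unless we say otherwise. A cobordism
\(S\colon D_1\to D_2\) is a smooth surface in \(\R^3\times[0,1]\) joining the
links represented by the diagrams \(D_1\) and \(D_2\). We regard an isotopy as
a cobordism by taking its trace. The number of negative crossings of \(D\) is
written \(n_-(D)\).

\subsection{Induced maps}

Fix \(N\geq2\), and let \(R=\C[c]\) and \(A=R[x]/(x^N-cx)\). We use the foam
construction of equivariant \(\mathfrak{sl}_N\) homology \cite{RW,ETW},
specialized to the polynomial \(x^N-cx\). It associates to a diagram \(D\) a
finite complex \(C_N(D)\) of graded free \(R\)-modules, with homology
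\(H_N(D)\). Setting \(c=0\) gives the Khovanov-Rozansky complex.

Our conventions are those which for \(N=2\) agree with Khovanov's \cite{Kh}.
Multiplication by \(x\) has \(q\)-degree \(-2\), multiplication by \(c\) has
\(q\)-degree \(-2(N-1)\), and a circle is assigned the module \(A\), with \(1\)
in degree \(N-1\). Each crossing has an oriented resolution \(\Gamma_0\) and a
resolution \(\Gamma_1\) with a thick edge. The complexes of a positive and a
negative crossing are
\[
q^{N-1}\Gamma_0\longrightarrow q^{N}\Gamma_1
\qquad\text{and}\qquad
q^{-N}\Gamma_1\longrightarrow q^{1-N}\Gamma_0,
\]
with \(\Gamma_0\) in homological degree \(0\). A complete resolution \(\Gamma\)
contributes a free module whose graded rank, before shifting, is the polynomial
\(\langle\Gamma\rangle\) of Murakami, Ohtsuki, and Yamada \cite{MOY}.

Ehrig, Tubbenhauer, and Wedrich \cite{ETW} proved that a cobordism \(S\)
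induces an \(R\)-linear map \(\phi_S\colon H_N(D_1)\to H_N(D_2)\) of
\(q\)-degree \((N-1)\chi(S)\). These maps respect composition and depend only
on the isotopy class of \(S\) rel boundary. They are defined locally, by foams
between the complexes of the tangles involved in each elementary move.

\subsection{Comparison with the deformed theory}

Let \(C_N'(D)=C_N(D)/(c-1)\). We write \(H_N'(D)\) for its homology and
\(\phi_S'\) for the induced maps. Passing from \(H_N\) to \(H_N'\) loses
information in general, but we will see that it loses none in low degrees. The
estimate we need is due to Wu \cite{Wu1,Wu2}; we include the short proof.

\begin{lem}\label{Lem:Degree}
If \(D\) is a closed braid, then \(C_N(D)\) has a homogeneous basis over \(R\)
whose elements all have \(q\)-degree at least \((N-1)\slk(D)-2n_-(D)\).
\end{lem}

\begin{proof}
Let \(\Gamma\) be a resolution with \(t_+\) thick edges at positive crossings
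and \(t_-\) at negative ones. Its summand has graded rank
\(q^{(N-1)w(D)+t_+-t_-}\langle\Gamma\rangle\). In the state sum for
\(\langle\Gamma\rangle\), a state decomposes \(\Gamma\) into simple closed
curves, each labeled by an element of \(\{1-N,3-N,\ldots,N-1\}\). Its weight is
a product of one factor \(q^{\pm1/2}\) for each of the \(2(t_++t_-)\) vertices
and one factor \(q^{\pm i}\) for each curve with label \(i\). Each curve winds
once around the braid axis, so there are \(b(D)\) of them. Thus every exponent
in \(\langle\Gamma\rangle\) is at least \(-(N-1)b(D)-t_+-t_-\). Adding the
shift gives the bound \((N-1)\slk(D)-2t_-\).
\end{proof}

\begin{lem}\label{Lem:Inject}
Let \(D\) be a closed braid with \(n_-(D)\leq N-2\). If a homogeneous class in
\(H_N(D)\) has \(q\)-degree at most \((N-1)\slk(D)\) and maps to zero in
\(H_N'(D)\), then it is zero.
\end{lem}

\begin{proof}
The part of \(C_N(D)[c^{-1}]\) in degree \(k\) maps isomorphically to the
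summand of \(C_N'(D)\) in degree \(k\) mod \(2(N-1)\). Hence the class is
killed by a power of \(c\). Since multiplication by \(c\) lowers degrees, it is
enough to show that it is injective on \(H_N(D)\) in each degree
\(k\leq(N-1)\slk(D)\).

Suppose that \(z\) is a cycle of degree \(k\) and that \(cz=dy\), with \(y\)
homogeneous. The degree of \(y\) is \(k-2(N-1)\), which by
Lemma~\ref{Lem:Degree} is smaller than the degree of every basis element.
Therefore \(y=cy'\) for some chain \(y'\). As \(C_N(D)\) is free, \(z=dy'\).
\end{proof}

\section{Canonical generators}

\begin{dfn}
For a diagram \(D\), let \(\s(D)\in C_N(D)\) be the element of the oriented
resolution which labels every circle by \(x^{N-1}-c\).
\end{dfn}

If \(D\) is a closed braid, \(\s(D)\) has \(q\)-degree \((N-1)\slk(D)\), and
its reduction modulo \(c\) is the cycle which defines \(\psi_N(D)\).

The polynomial \(x^N-x\) has distinct roots, so the structure of \(H_N'\) is
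described by work of Gornik \cite{Go}, as extended by Rose and Wedrich
\cite{RoW}. The complex \(C_N'(D)\) splits into simultaneous eigenspaces for
the actions of \(x\) on the edges of \(D\). These are indexed by colorings of
the edges by roots. An eigenspace has one-dimensional homology if its coloring
is constant along each component of the link, and is acyclic otherwise. The two
edges entering a thick edge must have different colors, so the eigenspace in
which every edge has color \(0\) lies in the oriented resolution. It is spanned
by \(\s(D)\), since \(1-x^{N-1}\) is the idempotent belonging to the root
\(0\). In particular \(d\s(D)\) vanishes when \(c=1\). Being homogeneous, it
vanishes identically, so \(\s(D)\) is a cycle in \(C_N(D)\).

The following is the \(\mathfrak{sl}_N\) form of Rasmussen's formula, and is
proved by his method. Compare \cite{Lo,Wu2,MWW}.

\begin{lem}\label{Lem:Lee}
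If every component of \(S\colon D_1\to D_2\) meets \(D_1\), then
\(\phi_S'[\s(D_1)]=\lambda[\s(D_2)]\) for some \(\lambda\in\C^*\).
\end{lem}

\begin{proof}
Cut \(S\) into elementary cobordisms. The map of a Reidemeister move is an
isomorphism which commutes with the action of \(x\) outside the move, so it
preserves the summand of each coloring. The map of a Morse move has a nonzero
entry between two colorings only if they extend to a coloring of the components
of that elementary cobordism. Between the two zero colorings, this entry is a
structure map of the Frobenius algebra \(\C[x]/(x^N-x)\), restricted to the
direct factor \(\C\) belonging to the root \(0\). Hence it is nonzero.

It follows that \(\phi'_S[\s(D_1)]\) is a sum of terms indexed by the colorings
of the components of \(S\) which are zero on \(D_1\). By hypothesis there is
just one such coloring, and its term is a nonzero multiple of \([\s(D_2)]\).
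\end{proof}

To compare generators of different degrees, we multiply by powers of \(c\). If
\(D\) is a closed braid and \(\ell\leq\slk(D)\) has the same parity as
\(\slk(D)\), set
\[
\s_\ell(D)=c^{(\slk(D)-\ell)/2}\,[\s(D)]\in H_N(D).
\]
This class has \(q\)-degree \((N-1)\ell\). Recall that \(\slk(D)\) is congruent
mod \(2\) to the number of components of the link.

\begin{prop}\label{Prop:Map}
Let \(S\colon D_1\to D_2\) be a cobordism between closed braids, each component
of which meets \(D_1\), and suppose that \(N\geq n_-(D_2)+2\). Let
\(\ell\equiv\slk(D_1)\) mod \(2\) satisfy \(\ell\leq\slk(D_1)\) and
\(\ell+\chi(S)\leq\slk(D_2)\). Then in \(H_N(D_2)\),
\[
\phi_S(\s_\ell(D_1))=\lambda\,\s_{\ell+\chi(S)}(D_2),\qquad\lambda\in\C^*.
\]
\end{prop}

\begin{proof}
Take \(\lambda\) from Lemma~\ref{Lem:Lee}. The difference of the two sides maps
to zero in \(H_N'(D_2)\). It is homogeneous of degree
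\((N-1)(\ell+\chi(S))\leq(N-1)\slk(D_2)\), so it vanishes by
Lemma~\ref{Lem:Inject}.
\end{proof}

Taking \(D_1\) to be the one-strand braid and setting \(c=0\), we obtain a
counterpart of the Rasmussen-Tanaka theorem for surfaces with boundary.

\begin{cor}\label{Cor:KJ}
Let \(F\subset B^4\) be a connected surface bounded by a closed braid \(D\),
and let \(N\geq n_-(D)+2\). Decorate \(F\) with \(x^{N-1}\). Its class in the
\(\mathfrak{sl}_N\) homology of \(D\) is a nonzero scalar times \(\psi_N(D)\)
if \(\chi(F)=\slk(D)+2\), and is zero if \(\chi(F)<\slk(D)+2\).
\end{cor}

\section{Templates}

We now specialize to isotopies. Say that an isotopy \(S\colon D_1\to D_2\)
between closed braids is {\it good at level \(\ell\)} if \(\s_\ell(D_1)\) and
\(\s_\ell(D_2)\) are both defined and
\(\phi_S(\s_\ell(D_1))=\lambda\s_\ell(D_2)\) for some \(\lambda\in\C^*\). This
property passes to inverses and to compositions, and goodness at level \(\ell\)
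implies goodness at level \(\ell-2\). We call \(S\) {\it good} if it is good at
level \(\min\{\slk(D_1),\slk(D_2)\}\).

Following \cite{BM}, a {\it block-strand diagram} is a closed braid diagram
containing some disjoint empty boxes, called blocks, each of which may be
filled with a braid. A {\it template} \(T\) consists of two block-strand
diagrams and an ambient isotopy taking the first to the second, blocks going
rigidly to blocks. The complement of the strands and blocks is connected, so we
may assume that the isotopy takes place in \(\R^3\). If we fill the blocks of
the first diagram with braid words, the isotopy carries them, crossing by
crossing, to braid words in the blocks of the second. We call the resulting
isotopy between closed braids a {\it \(T\)-move}. Count the negative crossings
outside the blocks in each of the two diagrams, and let \(n(T)\) be the smaller
of the two numbers.

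The blocks may contain any number of negative crossings. We deal with these by
means of the next lemma, which for \(N=2\) and \(c=0\) is essentially an
observation of Plamenevskaya \cite{Pl}.

\begin{lem}\label{Lem:Band}
Suppose that the closed braid \(D\) is obtained from \(D^+\) by inserting a
letter \(\sigma_i^{-1}\), and let \(B\colon D^+\to D\) be the cobordism which
attaches the corresponding half-twisted band. Then
\(\phi_B[\s(D^+)]=\lambda[\s(D)]\) for some \(\lambda\in\C^*\).
\end{lem}

\begin{proof}
The map \(\phi_B\) comes from a chain map of \(q\)-degree \(1-N\) from the
trivial two-strand tangle \(\Gamma_0\) to the complex of a negative crossing.
In homological degree \(0\) this complex is \(q^{1-N}\Gamma_0\), so the chain
map is given by a degree \(0\) endomorphism of \(\Gamma_0\). The endomorphism
ring of \(\Gamma_0\) is \(A\otimes_RA\), which is generated over \(\C\) by
elements of negative degree. Thus the chain map is a scalar \(\lambda\) times
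the inclusion of the oriented resolution, and it sends \(\s(D^+)\) to
\(\lambda\s(D)\). By Lemma~\ref{Lem:Lee}, \(\lambda\neq0\).
\end{proof}

\begin{prop}\label{Prop:Template}
If \(N\geq n(T)+2\), then every \(T\)-move is good.
\end{prop}

\begin{proof}
Let \(S\colon D_1\to D_2\) be a \(T\)-move. Replacing it by its inverse if
necessary, we may assume that \(D_2\) has \(n(T)\) negative crossings outside
the blocks. Suppose that the words in the blocks contain \(k\) negative letters
in all. Deleting these letters gives another \(T\)-move
\(S^+\colon D_1^+\to D_2^+\), with
\[
\slk(D_i^+)=\slk(D_i)+k,\qquad n_-(D_2^+)=n(T).
\]
Let \(\ell=\min\{\slk(D_1),\slk(D_2)\}\). By Proposition~\ref{Prop:Map},
\(S^+\) is good at level \(\ell+k\).

Let \(B_i\colon D_i^+\to D_i\) be the cobordism which restores the deleted
letters by attaching \(k\) bands. Applying Lemma~\ref{Lem:Band} \(k\) times and
multiplying by \(c^{(\slk(D_i)-\ell)/2}\), we find
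\[
\phi_{B_i}(\s_{\ell+k}(D_i^+))=\lambda_i\,\s_\ell(D_i),\qquad\lambda_i\in\C^*.
\]
The bands lie in the blocks, and the ambient isotopy of the template carries
the bands of \(B_1\) to those of \(B_2\). We may therefore attach them at any
time during the isotopy. Varying this time gives an isotopy rel boundary from
\(S\circ B_1\) to \(B_2\circ S^+\). Hence
\[
\lambda_1\,\phi_S(\s_\ell(D_1))
=\phi_{B_2}\phi_{S^+}(\s_{\ell+k}(D_1^+))
=\lambda\,\phi_{B_2}(\s_{\ell+k}(D_2^+))
=\lambda\lambda_2\,\s_\ell(D_2)
\]
for some \(\lambda\in\C^*\), as required.
\end{proof}

Planar isotopies of closed braids, the moves
\(\sigma_i^{\pm1}\sigma_i^{\mp1}\leftrightarrow1\) and
\(\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1}\),
and positive stabilization are all template moves with \(n(T)=0\); one puts the
rest of the braid into blocks. This gives the following equivariant form of
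Wu's invariance theorem.

\begin{cor}\label{Cor:Transverse}
For every \(N\geq2\), braid isotopies and positive stabilizations and
destabilizations are good, on any number of strands.
\end{cor}

We need two results about closed braids. The first is the Markov theorem
without stabilization of Birman and Menasco \cite{BM}. In the form stated here,
the finite set includes the templates for destabilization, exchange moves, and
flypes.

\vskip0.05in
\noindent{\bf (BM)} {\it For every \(m\) there is a finite set
\(\mathcal T(m)\) of templates with the following property. Let \(D\) be a
closed braid with at most \(m\) strands, and let \(D_0\) be a closed braid with
the least possible number of strands representing the same oriented link. Then
\(D\) can be transformed into \(D_0\) by braid isotopies and \(T\)-moves with
\(T\in\mathcal T(m)\), none of which increases the number of strands.}
\vskip0.05in

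The second is due to Dynnikov and Prasolov \cite{DP}. Exchange moves are
omitted from the statement, since each can be realized using stabilizations and
destabilizations of either one sign \cite{BW}.

\vskip0.05in
\noindent{\bf (DP)} {\it If the closed braids \(E_1\) and \(E_2\) represent the
same oriented link, there is a closed braid \(E\) which is obtained from
\(E_1\) by braid isotopies and positive stabilizations and destabilizations,
and from \(E_2\) by braid isotopies and negative stabilizations and
destabilizations.}
\vskip0.05in

Write \(\slm(D)=-w(D)-b(D)\) for the self-linking number of the mirror image of
\(D\), so that
\begin{equation}\label{Eq:Index}
\slk(D)+\slm(D)=-2b(D).
\end{equation}
The braid \(E\) in (DP) has \(\slk(E)=\slk(E_1)\) and \(\slm(E)=\slm(E_2)\).

We can now prove the theorem stated in the introduction. Set
\[
N(m)=2+\max\{n(T)\mid T\in\mathcal T(m)\},
\]
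and let \(N\geq N(m)\). Fix a closed braid \(D_0\) representing \(L\) with the
least possible number of strands. If \(E\) is any closed braid representing
\(L\), apply (DP) to the pairs \((E,D_0)\) and \((D_0,E)\). The resulting
braids have at least \(b(D_0)\) strands, so \eqref{Eq:Index} gives
\begin{equation}\label{Eq:Max}
\slk(E)\leq\slk(D_0),\qquad \slm(E)\leq\slm(D_0).
\end{equation}

Let \(D\) represent \(L\) and have at most \(m\) strands. We claim that some
isotopy from \(D\) to \(D_0\) is good at level \(\ell=\slk(D)\). Applying (DP)
to \((D,D_0)\) gives a closed braid \(D'\) with \(\slk(D')=\ell\) and
\(\slm(D')=\slm(D_0)\). By Corollary~\ref{Cor:Transverse}, the isotopy from
\(D\) to \(D'\) is good at level \(\ell\). By \eqref{Eq:Index} and
\eqref{Eq:Max}, we have \(b(D')\leq b(D)\leq m\), so (BM) provides a sequence
of moves from \(D'\) to \(D_0\). Every braid \(E\) in this sequence satisfies
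\(b(E)\leq b(D')\), and hence
\[
\slk(E)=-2b(E)-\slm(E)\geq-2b(D')-\slm(D_0)=\slk(D')=\ell.
\]
Each move is good, by Proposition~\ref{Prop:Template} and
Corollary~\ref{Cor:Transverse}, and the inequality shows that it is good at
level \(\ell\). This proves the claim.

Now apply the claim to \(D_1\) and to \(D_2\). Since
\(\slk(D_1)\leq\slk(D_2)\), both isotopies are good at level \(\slk(D_1)\). The
first, followed by the inverse of the second, therefore takes \([\s(D_1)]\) to
\(\lambda c^j[\s(D_2)]\). When \(j=0\), setting \(c=0\) gives the statement
about \(\psi_N(D_1)\) and \(\psi_N(D_2)\). Finally, \(\slk(D_0)\) is the
maximal self-linking number of \(L\), by \eqref{Eq:Max}. If \(\slk(D_1)\) is
smaller, we may take \(D_2=D_0\) and \(j>0\). Then \([\s(D_1)]\) is divisible
by \(c\), so \(\psi_N(D_1)=0\).
\qed

\section{The case \(N=2\)}\label{Sec:Two}

We finish by showing that the restriction on \(N\) in
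Proposition~\ref{Prop:Map} cannot be dropped. In this section \(C(D)\) is the
usual Khovanov complex for the Frobenius algebra \(\Z[c,x]/(x^2-cx)\), with its
usual cobordism maps. In these terms, \(\s(D)\) labels the circles of the
oriented resolution of a closed braid alternately by \(x\) and \(x-c\). For
\(c=0\) it represents Plamenevskaya's class. For \(c=2\) the algebra is Lee's,
in the variable \(x-1\), and \(\s(D)\) is Lee's generator.

Let \(p\geq3\) be odd and let \(r\geq1\). Let \(D_1\) be the closure of
\(\sigma_2^r\), regarded as a braid on two strands numbered \(2\) and \(3\),
and let \(D_2\) be the closure of the quasipositive three-strand braid
\[
\sigma_1^{-p}\sigma_2\,\sigma_1^{p}\,\sigma_2^{r}.
\]
Both have self-linking number \(r-2\). Define \(S\colon D_1\to D_2\) by the
birth of strand \(1\), followed by Reidemeister II moves creating
\(\sigma_1^{-p}\sigma_1^p\), followed by a band which inserts \(\sigma_2\) in
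the middle. Since \(p\) is odd, the band joins the new circle to the old link.
Thus \(S\) is a ribbon concordance.

\begin{prop}
If \((p-2)r\geq2\), then \(\phi_S[\s(D_1)]\) is not a multiple of
\([\s(D_2)]\). This holds over \(\C[c]\), in Khovanov homology over \(\F_2\)
and over \(\Z\), and in Lee's homology over \(\Z\).
\end{prop}

\begin{proof}
Let \(E_i\) be the unoriented resolution of \(\sigma_i\). For a four-ended
tangle \(X\) placed on strands \(2\) and \(3\), let \(L(X)\) be the unoriented
link obtained by closing up
\(E_1\sigma_1^{-p}X\sigma_1^p\sigma_2^r\). We ignore overall grading shifts.
The saddle which inserts \(E_1\) in front of \(\sigma_1^{-p}\) gives a chain
map \(\mu\colon C(D_2)\to C(L(\sigma_2))\). On \(\s(D_2)\) it merges circles
labeled \(x\) and \(x-c\), so \(\mu(\s(D_2))=0\). It therefore suffices to
prove that \(\mu_*\phi_S[\s(D_1)]\neq0\).

Put a basepoint on strand \(3\), away from all the moves, and choose the
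alternating labels so that its circle is labeled \(x\). The generators then lie
in the reduced subcomplexes \(xC\), which all our maps preserve. We first work
with these subcomplexes, over a field and with \(c=0\).

The saddle commutes with the Reidemeister moves and with the band, since it
takes place in a disjoint disk. The birth followed by the saddle is the
identity. Hence \(\mu_*\phi_S\) is an isomorphism \(\rkh(D_1)\to\rkh(L(1))\)
followed by the band map
\[
f\colon\rkh(L(1))\longrightarrow\rkh(L(\sigma_2)).
\]
The class of \(\s(D_1)\) is nonzero, because \(D_1\) has no negative crossings.
We claim that \(f\) is injective.

The band is a positive Reidemeister I move followed by a saddle. Locally, its
map is multiplication by \(\pm(x_2-x_3)\) into the first term of the complex
\(1\to E_2\), where \(x_i\) denotes the action of \(x\) on strand \(i\). Its
cone is
\[
1\xrightarrow{\ x_2-x_3\ }1\longrightarrow E_2.
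\]
By the standard calculation for two-strand twists \cite[section 6]{Kh}, this is
homotopy equivalent to the complex of the clasp \(Y\) obtained by rotating
\(\sigma^{-2}\) through a quarter turn. So \(f\) belongs to an exact triangle
whose third term is \(\rkh(L(Y))\).

For \(X=1,\sigma_2\), or \(Y\), the link \(L(X)\) is two-bridge. Indeed,
\(E_1\) absorbs \(\sigma_1^{-p}\), leaving the four-strand plat closure of
\(X\sigma_1^p\sigma_2^r\), and \(X\) together with the two adjacent arcs of the
plat is a rational tangle. We compute the determinants from the reduced bracket
at \(q^2=-1\). Put \(e_i=-qE_i\), so that \(e_i^2=0\), \(e_1e_2e_1=-e_1\), and
\(\sigma_i^k\) is a unit times \(1+ke_i\). The tangles \(1,\sigma_2,Y\) are
units times \(\alpha+\beta e_2\) with \((\alpha,\beta)=(1,0),(1,1),(2,1)\). The
closure of \(e_1\) evaluates to \(0\), and that of \(e_1e_2\) to a unit.
Expanding \(e_1(\alpha+\beta e_2)(1+pe_1)(1+re_2)\) gives
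\(\det L(X)=|\alpha r+\beta(1-pr)|\). Thus
\[
\det L(1)=r,\qquad\det L(\sigma_2)=(p-1)r-1,\qquad\det L(Y)=(p-2)r-1.
\]
All three numbers are positive, so the links are nonsplit and alternating. The
reduced Khovanov homology of such a link, over any field, has dimension equal
to the determinant \cite{Lee,MO}. Therefore
\[
\dim\rkh(L(\sigma_2))=\dim\rkh(L(1))+\dim\rkh(L(Y)),
\]
and exactness forces \(f\) to be injective.

It remains to pass to the unreduced theories. Over \(\F_2\), the inclusion of
the reduced complex is injective on homology \cite{Sh}. This settles that case,
and with it the two theories over \(\Z\), which both reduce to it modulo \(2\).
Over \(\C[c]\), our class is nonzero in the homology of \(xC\), since it is
nonzero modulo \(c\). Put \(y=x-c/2\). Then \(C=C_0\oplus cC_0\), where \(C_0\)
is the complex built from \(\C[c^2][y]/(y^2-c^2/4)\). Since \(cx=2xy\), every
element of \(xC\) has the form \(xz=yz+cz/2\) with \(z\in C_0\). The projection
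of \(C\) to \(cC_0\) thus restricts to an isomorphism on \(xC\), so the
inclusion of \(xC\) is again injective on homology.
\end{proof}

When \(r=1\), the link \(D_1\) is the unknot. Taking \(p=5\), we see that the
quasipositive slice disk for the closure of
\(\sigma_1^{-5}\sigma_2\sigma_1^5\sigma_2\), decorated with one dot, has a
class in Khovanov homology which is not a multiple of Plamenevskaya's. By
Corollary~\ref{Cor:KJ}, the corresponding classes in \(\mathfrak{sl}_N\)
homology are proportional for every \(N\geq7\).

\end{document}
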